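\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{problem}[lemma]{Problem}
\def\qed{\unskip\nobreak\hfill$\Box$\medskip}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\sd{\mathbin{\triangle}}

\begin{document}

\title{A square root bound for $2$-cancellative codes
\footnote{{\it Keywords:} cancellative hypergraphs, superimposed codes,
shadows, sphere packing.
{\it Mathematics Subject Classifications:} 05D05, 05D40, 94B65.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set system is $t$-{\bf cancellative} if the symmetric difference of two
members is never covered by $t$ further members. Write $c(n,t)$ for the
maximum size of such a system on $n$ points. F\"uredi proved
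$c(n,2)\le (5/4)^{n+o(n)}$. We show that
$$c(n,2)<20\,n\,(3/2)^{n/2},$$
which lowers the exponent from $0.3219\dots$ to $0.2924\dots$. Up to a
polynomial factor the new bound is the square root of $c(n,1)$, and we prove the
corresponding inequality for $r$-uniform families for all $r$ and $n$.
We also raise the lower bound on the exponent from $0.1170$ to $0.1419$.
Its exact value remains unknown.
\end{abstract}

\section{Introduction, definitions}

Suppose that several users of a binary code transmit at the same time, and the
receiver sees only the bitwise OR of their words. A cancellative code allows him
to identify the last word once the others are known. In the language of sets,
a family $\cF$ is $t$-{\bf cancellative} if
$A_1\cup\dots\cup A_t\cup C\ne A_1\cup\dots\cup A_t\cup D$, or equivalently
$$ C\sd D\not\subseteq A_1\cup\dots\cup A_t, $$
whenever $A_1,\dots,A_t,C,D$ are distinct members of $\cF$. Here $\sd$ is the
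symmetric difference. We follow the notation of F\"uredi~\cite{Fur}: $c(n,t)$ is
the maximum size of a $t$-cancellative family of subsets of
$[n]:=\{1,\dots,n\}$, and $c_r(n,t)$ is the maximum over $r$-{\em uniform}
families, those whose members all have $r$ elements.

A $t$-cancellative family with at least $t+2$ members is also $s$-cancellative
for $1\le s<t$. In particular, if $\cF$ is $2$-cancellative and $|\cF|\ge4$, then
\begin{equation}\label{eq:def}
 C\sd D\not\subseteq A\cup B\quad\text{for distinct $C,D\in\cF$ and all }
 A,B\in\cF\setminus\{C,D\},
\end{equation}
where $A=B$ is allowed.

The {\em degree} $\deg_\cF(U)$ of a set $U$ is the number of members of $\cF$
containing $U$. A subset of $C\in\cF$ having degree one is an {\em own subset}
of $C$. The $k$-{\em shadow} $\partial_k\cF$ consists of the $k$-sets of positive
degree. Logarithms are binary, and $h(p):=-p\log p-(1-p)\log(1-p)$.

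\section{The rate of $2$-cancellative codes}

The case $t=1$ goes back to Erd\H os and Katona~\cite{Kat}. The upper bound of
Frankl and F\"uredi~\cite{FF} and the construction of Tolhuizen~\cite{T} together give
$$c(n,1)=(3/2)^{n+o(n)}.$$
Recently Fang and Huang~\cite{FH} settled the version for two families as well.

For $t=2$ the quantity of interest is
$$ t(4):=\limsup_{n\to\infty}\frac1n\log c(n,2). $$
K\"orner and Sinaimeri~\cite{KS}, who defined it, obtained $0.11<t(4)\le0.42$.
F\"uredi~\cite[Theorem 2.1]{Fur} proved $c(n,2)<9\sqrt n\,(5/4)^n$, so
$t(4)\le 0.3219\dots$, and Qian, Wang and Ge~\cite{QWG} showed $t(4)\ge0.1170$.
These are the best earlier bounds we know of. Our main result is the following.

\begin{thm}\label{th:main}\quad For every $n\ge1$,
$$c(n,2)<20\,n\left(\frac32\right)^{n/2}.$$
Consequently $t(4)\le\frac12\log\frac32=0.2924\dots$
\end{thm}

We derive it in Section~\ref{ss:nonuniform} from a bound for uniform families,
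proved in Section~\ref{ss:uniform}. The lower bound can be improved, too.

\begin{thm}\label{th:lower}\quad
$\displaystyle\liminf_{n\to\infty}\frac1n\log c(n,2)\ge
 \frac13\log\frac{531441}{395644}>0.1419.$
\end{thm}

The proof, a random choice of sets of equal size, is in Section~\ref{ss:lower}.

\section{Larger $t$ and cover-free families}

A family is $g$-{\em cover-free} if no member lies in the union of $g$ others.
The constant $5/4$ is also the classical upper bound for $2$-cover-free families,
found by Erd\H os, Frankl and F\"uredi~\cite{EFF} and by D'yachkov and
Rykov~\cite{DR}. In both problems it arises from counting own subsets.
The additional step behind Theorem~\ref{th:main} uses the symmetric difference in
an essential way, and it gives nothing new for $2$-cover-free families.

For general $t$, F\"uredi~\cite[Theorems 3.1 and 3.2]{Fur} proved
$$\limsup_{n\to\infty}\frac1n\log c(n,t)\le\log\frac{t+3}{t+2},$$
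and a comparison with cover-free families gave him the bound $O(t^{-2}\log t)$.
Our uniform bound leads to the following estimate.

\begin{thm}\label{th:t}\quad For every $t\ge2$,
$$\limsup_{n\to\infty}\frac1n\log c(n,t)\le
 \tau_t:=\max_{0\le p\le1/3}\ \frac12(1-p)^{t-2}\bigl(h(p)-p\bigr).$$
\end{thm}

Numerically $\tau_3<0.212$, $\tau_4<0.169$ and $\tau_5<0.142$, while
$\log\frac{t+3}{t+2}$ equals $0.263\dots$, $0.222\dots$ and $0.192\dots$,
respectively. The theorem is of interest only for small $t$, since the cover-free
bound is eventually much stronger. Section~\ref{ss:t} contains the proof.

\section{A sphere packing bound for uniform families}\label{ss:uniform}

F\"uredi's bound for $c(n,2)$ rests on the inequality \cite[Theorem 5.1]{Fur}
\begin{equation}\label{eq:old}
 c_{2k}(n,2)\le 2\binom nk\Big/\binom{2k}k .
\end{equation}
Liu, Shangguan and Zhang~\cite{LSZ} showed that (\ref{eq:old}) is asymptotically
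an equality when $k\ge2$ is fixed and $n\to\infty$; the case $k=2$ is already
in~\cite{Fur}. We prove that it is exponentially far from the truth when $k$ is
proportional to $n$.

\begin{thm}\label{th:unif}\quad
Let $k\ge1$. For $n\ge4k$ we have
\begin{equation}\label{eq:new1}
 c_{2k}(n,2)\le 8k^{1/4}\,\frac{\sqrt{\binom nk\binom{n-k}k}}{\binom{2k}k}
 =8k^{1/4}\left(\binom n{2k}\Big/\binom{2k}k\right)^{1/2},
\end{equation}
and for $n\ge 2k$ we have
\begin{equation}\label{eq:new2}
 c_{2k}(n,2)\le4\left(2^n\Big/\binom{2k}k\right)^{1/2}.
\end{equation}
\end{thm}

The ratio of (\ref{eq:new1}) to (\ref{eq:old}) is at most $4k^{1/4}e^{-k^2/(2n)}$.
On the other hand, the result of~\cite{LSZ} shows that the factor $8k^{1/4}$ in
(\ref{eq:new1}) cannot be replaced by anything less than $2$.

The proof imitates Hamming's sphere packing bound, with the shadow
$\cE=\partial_k\cF$ playing the part of the ball. We shall see that $\cE$ is
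large, and that its translates $\{C\sd E:E\in\cE\}$, $C\in\cF$, are essentially
disjoint. Then we measure these translates with a weight that favors small sets,
that is, pairs $C,E$ with large intersection. Lindstr\"om~\cite{L} exploited
correlated pairs in a similar spirit in his bound for $B_2$-sequences of vectors.

\subsection{The shadow is large}

The first lemma is what F\"uredi's proof of (\ref{eq:old}) actually establishes.
We include his argument for completeness.

\begin{lemma}[F\"uredi~\cite{Fur}]\label{le:shadow}\quad
If $\cF$ is $2k$-uniform and $2$-cancellative, and $|\cF|\ge4$, then
$|\partial_k\cF|\ge\frac12\binom{2k}k|\cF|$.
\end{lemma}

\noindent{\em Proof.}\quad
Join two sets of $\partial_k\cF$ if their union belongs to $\cF$. Adjacent sets
are disjoint, and the graph has $\frac12\binom{2k}k|\cF|$ edges, so it suffices
to show that it is a forest. Going around a cycle we would find a walk
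$V_1,\dots,V_5$ with $V_i\ne V_{i+2}$ for $i=1,2,3$. Put
$$A=V_1\cup V_2,\quad C=V_2\cup V_3,\quad D=V_3\cup V_4,\quad B=V_4\cup V_5 .$$
Consecutive sets of this list are different. If $A=D$, then
$V_3\subseteq A\setminus V_2=V_1$, which is impossible; similarly $B\ne C$.
Now $C\sd D\subseteq V_2\cup V_4\subseteq A\cup B$ contradicts (\ref{eq:def}).
\qed

\subsection{The translates of the shadow}

\begin{lemma}\label{le:pack}\quad
Let $\cF$ be $2$-cancellative and let $Y\subseteq[n]$. There are at most three
members $C\in\cF$ such that $C\sd Y\subseteq A$ for some
$A\in\cF\setminus\{C\}$.
\end{lemma}

\noindent{\em Proof.}\quad
Suppose that $C_1,\dots,C_4$ are four such members, with
$C_i\sd Y\subseteq A_i\ne C_i$. For $i\ne j$ we have
$$C_i\sd C_j=(C_i\sd Y)\sd(C_j\sd Y)\subseteq A_i\cup A_j,$$
so (\ref{eq:def}) forces $A_i=C_j$ or $A_j=C_i$. There are six pairs $\{i,j\}$,
but each of the four sets $A_i$ can serve at most one of them. \qed

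\begin{lemma}\label{le:upper}\quad
If $\cF\subseteq\binom{[n]}{2k}$ is $2$-cancellative, $\cE=\partial_k\cF$ and
$x>0$, then
$$\sum_{C\in\cF}\sum_{E\in\cE}x^{|C\sd E|}\le4(1+x)^n .$$
\end{lemma}

\noindent{\em Proof.}\quad
First take the pairs $(C,E)$ in which $E$ is an own subset of $C$. Such a pair is
determined by $E$, and $|C\sd E|=k$. So these pairs contribute at most
$\binom nkx^k\le(1+x)^n$.

In every other pair, $E$ is contained in a member of $\cF$ different from $C$.
Given $Y$, a pair with $C\sd E=Y$ is determined by $C$, since $E=C\sd Y$.
By Lemma~\ref{le:pack} at most three of the remaining pairs have $C\sd E=Y$.
Their contribution is therefore at most
$3\sum_{Y\subseteq[n]}x^{|Y|}=3(1+x)^n$. \qed

\subsection{A correlation inequality}

Next we bound the same sum from below. The following lemma holds for every
uniform family.

\begin{lemma}\label{le:corr}\quad
Let $\cF\subseteq\binom{[n]}r$, $k\le r\le n$, $\cE=\partial_k\cF$ and
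$0<x\le1$. Then
$$\sum_{C\in\cF}\sum_{E\in\cE}x^{|C\sd E|}\ \ge\
 \frac{|\cE|^2}{\binom rk\binom nr}\sum_{R\in\binom{[n]}r}x^{|R\sd[k]|}.$$
\end{lemma}

\noindent{\em Proof.}\quad
Put $w:=x^{-2}-1\ge0$, with the convention $w^0=1$. For an $r$-set $C$ and a
$k$-set $E$,
\begin{equation}\label{eq:expand}
 x^{|C\sd E|}=x^{r+k}(1+w)^{|C\cap E|}=x^{r+k}\sum_{U\subseteq C\cap E}w^{|U|}.
\end{equation}
Hence the left hand side of the lemma equals
\begin{equation}\label{eq:left}
 x^{r+k}\sum_{u=0}^kw^u\sum_{|U|=u}\deg_\cF(U)\deg_\cE(U).
\end{equation}
Let $|U|=u$. A set of $\cE$ containing $U$ lies in a member of $\cF$ containing
$U$, so $\deg_\cE(U)\le\binom{r-u}{k-u}\deg_\cF(U)$. Moreover
$\sum_{|U|=u}\deg_\cE(U)=\binom ku|\cE|$. The Cauchy--Schwarz inequality and the
identity $\binom rk\binom ku=\binom ru\binom{r-u}{k-u}$ give
\begin{equation}\label{eq:CS}
 \sum_{|U|=u}\deg_\cF(U)\deg_\cE(U)\ge
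 \frac{\sum_{|U|=u}\deg_\cE(U)^2}{\binom{r-u}{k-u}}\ge
 \frac{|\cE|^2\binom ku^2}{\binom nu\binom{r-u}{k-u}}
 =\frac{|\cE|^2}{\binom rk}\cdot\frac{\binom ku\binom ru}{\binom nu}.
\end{equation}
On the other hand, (\ref{eq:expand}) also yields
\begin{equation}\label{eq:right}
 \sum_{R\in\binom{[n]}r}x^{|R\sd[k]|}
 =x^{r+k}\sum_{u=0}^kw^u\binom ku\binom{n-u}{r-u}
 =\binom nr\,x^{r+k}\sum_{u=0}^kw^u\,\frac{\binom ku\binom ru}{\binom nu}.
\end{equation}
Substitute (\ref{eq:CS}) into (\ref{eq:left}) and compare the result with
(\ref{eq:right}). \qed

\subsection{The proof of Theorem~\ref{th:unif}}

To choose $x$ we use the following known property of Bernoulli sums.

\begin{fact}\label{fa:mode}\quad
Let $Z$ be a sum of independent $0$-$1$ random variables, with integer mean $\mu$
and variance $\sigma^2$. Then $\Pr[Z=\mu]\ge(1+12\sigma^2)^{-1/2}$.
\end{fact}

\noindent{\em Proof.}\quad
Darroch~\cite{D} proved that if the mean of such a sum is an integer, then it is
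a most probable value. Put $P:=\Pr[Z=\mu]$, and let $W$ be the sum of $Z-\mu$ and
an independent uniform variable on $[-\frac12,\frac12]$. The density of $W$ is at
most $P$, so $\Pr[|W|>s]\ge1-2Ps$. Therefore
$$\sigma^2+\frac1{12}={\mathbb E}\,W^2\ge\int_0^{1/(2P)}2s(1-2Ps)\,ds
 =\frac1{12P^2},$$
as claimed. \qed

\noindent{\em Proof of Theorem~\ref{th:unif}.}\quad
Let $\cF\subseteq\binom{[n]}{2k}$ be $2$-cancellative and put $\cE=\partial_k\cF$.
The right hand sides of (\ref{eq:new1}) and (\ref{eq:new2}) are at least $4$, so
we may assume $|\cF|\ge4$.

Fix $0<x\le1$. Form a random set $Y$ by including the elements of $[n]$
independently, each with probability $q:=x/(1+x)$. A given set $Y_0$ is obtained
with probability $x^{|Y_0|}(1+x)^{-n}$. Let $Z:=|Y\sd[k]|$ and
$$P(x):=\Pr[Z=2k]=(1+x)^{-n}\sum_{R\in\binom{[n]}{2k}}x^{|R\sd[k]|}.$$
Lemmas~\ref{le:upper} and~\ref{le:corr}, with $r=2k$, give
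$$|\cE|^2\,P(x)\le4\binom{2k}k\binom n{2k}.$$
Together with Lemma~\ref{le:shadow} this implies
\begin{equation}\label{eq:key}
 |\cF|^2\le\frac{16}{P(x)}\cdot\frac{\binom n{2k}}{\binom{2k}k}
 \qquad\text{for all }0<x\le1 .
\end{equation}

Since $P(1)=\binom n{2k}2^{-n}$, the choice $x=1$ proves (\ref{eq:new2}).

For $n\ge4k$ take $x=k/(n-3k)\le1$, so that $q=k/(n-2k)$. The variable $Z$ is a
sum of $n$ independent $0$-$1$ variables. Its mean is $k(1-q)+(n-k)q=2k$, and its
variance is
$$nq(1-q)=k(1+2q)(1-q)\le\tfrac98k .$$
By Fact~\ref{fa:mode} we have $1/P(x)\le(1+\frac{27}2k)^{1/2}\le4\sqrt k$.
Now (\ref{eq:key}) gives (\ref{eq:new1}). The two forms of that bound agree
because $\binom n{2k}\binom{2k}k=\binom nk\binom{n-k}k$. \qed

\section{The nonuniform case, the proof of Theorem~\ref{th:main}}
\label{ss:nonuniform}

For $n\ge1$ and $0\le r\le n$ define
$$b(n,r):=\begin{cases}\binom nr2^{-r}&\text{if }r<n/2,\\[2pt]
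 2^{n-r}&\text{if }r\ge n/2.\end{cases}$$
We claim that
\begin{equation}\label{eq:allr}
 c_r(n,2)^2\le64\,n\,b(n,r).
\end{equation}
This is clear for $r=0$. For $k\ge1$ we have $\binom{2k}k\ge4^k/(2\sqrt k)$, so
Theorem~\ref{th:unif} gives
\begin{align}
 c_{2k}(n,2)^2&\le128\,k\binom n{2k}2^{-2k} &&(n\ge4k),\label{eq:a}\\
 c_{2k}(n,2)^2&\le32\sqrt k\;2^{n-2k} &&(n\ge2k).\label{eq:b}
\end{align}
These settle the even values of $r$. Let $r=2k-1$. As in~\cite{Fur}, adding a new
common point to all members shows that $c_r(n,2)\le c_{2k}(n+1,2)$.
If $r<n/2$, then $n+1\ge4k$, and (\ref{eq:a}) yields
$$c_r(n,2)^2\le64(r+1)\binom{n+1}{r+1}2^{-r-1}=32(n+1)\,b(n,r).$$
If $r\ge n/2$, then (\ref{eq:b}) yields $c_r(n,2)^2\le32\sqrt k\,b(n,r)$.
This proves (\ref{eq:allr}).

The members of size $r$ of a $2$-cancellative family again form a
$2$-cancellative family, and
$$\sum_{r=0}^nb(n,r)<\left(1+\frac12\right)^n+2\cdot2^{n/2}<3\left(\frac32\right)^n.$$
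By the Cauchy--Schwarz inequality and (\ref{eq:allr}),
$$c(n,2)^2\le(n+1)\sum_{r=0}^nc_r(n,2)^2<192\,n(n+1)\left(\frac32\right)^n
 <400\,n^2\left(\frac32\right)^n .$$
This completes the proof of Theorem~\ref{th:main}. \qed

The function $b(n,r)$ is familiar from the case $t=1$. Tolhuizen's
construction~\cite{T} gives $c_r(n,1)>0.28\binom nr2^{-r}$ for $n\ge r\ge2$
(see \cite[Theorem 11.1]{Fur}), and this is trivial for $r\le1$. For $r\ge n/2$
we have $c_r(n,1)\ge2^{n-r}$: take $2r-n$ fixed points and one point from each of
$n-r$ disjoint pairs. Thus $c_r(n,1)\ge0.28\,b(n,r)$, and (\ref{eq:allr}) has the
following consequence.

\begin{corollary}\quad
$c_r(n,2)\le16\sqrt{n\,c_r(n,1)}$\enskip for all $1\le r\le n$. \qed
\end{corollary}

\noindent{\em Remark.}\quad
The exponent in Theorem~\ref{th:main} does not depend on Fact~\ref{fa:mode}.
Take $x=1/3$ for every $k$, so that $w=8$. Using $\binom nu8^{-u}\le(9/8)^n$ and
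$\sum_u\binom ku\binom{2k}u=\binom{3k}k$ in (\ref{eq:right}), we get
$P(1/3)\ge(2/3)^n\,27^{-k}\binom n{2k}\binom{3k}k$. Then (\ref{eq:key}) gives
$$c_{2k}(n,2)^2\le16\,\frac{27^k(k!)^3}{(3k)!}\left(\frac32\right)^n
 \le16\binom{3k+2}2\left(\frac32\right)^n .$$

\section{The induction on $t$, the proof of Theorem~\ref{th:t}}\label{ss:t}

As in \cite{DR} and \cite{Fur}, we pass from $t$ to $t-1$ by deleting the points
of one member. We select this member by Plotkin's averaging argument, so that the
relative size of the sets does not increase.

\begin{lemma}\label{le:step}\quad
For $t\ge3$ and $0\le r<n$ there is an integer $r'$ with $0\le r'\le r(n-r)/n$
such that
$$c_r(n,t)\le\max\{t+1,\ n^3c_{r'}(n-r,t-1)\}.$$
\end{lemma}

\noindent{\em Proof.}\quad
Let $\cF\subseteq\binom{[n]}r$ be a largest $t$-cancellative family. We may assume
$N:=|\cF|\ge t+2$. Put $\theta:=r(n-r)/n$ and $d_i:=\deg_\cF(\{i\})$. Since
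$\sum d_i=rN$, convexity gives
$$\sum_{A,F\in\cF}|F\setminus A|=\sum_{i=1}^nd_i(N-d_i)\le\theta N^2.$$
Fix $A\in\cF$ with $\sum_F|F\setminus A|\le\theta N$, and let
$j:=\lfloor\theta\rfloor+1\le n$. At most $\theta N/j$ members have
$|F\setminus A|\ge j$. As $n\theta$ is an integer, $j-\theta\ge1/n$, so at least
$N/(nj)$ members have $|F\setminus A|<j$. Hence for some $r'\le\theta$ at least
$N/n^3$ members satisfy $|F\setminus A|=r'$.

If $r'=0$, the only such member is $A$, and $c_0(n-r,t-1)=1$. If $r'>0$, these
members differ from $A$. Their traces $F\setminus A$ are distinct because $\cF$ is
$1$-cancellative, and they form a $(t-1)$-cancellative family on
$[n]\setminus A$ because $\cF$ is $t$-cancellative. In both cases
$N/n^3\le c_{r'}(n-r,t-1)$. \qed

For $0\le p\le1$ define
$$\psi_t(p):=\max\left\{\tfrac12(1-s)^{t-2}(h(s)-s):\ 0\le s\le\min(p,\tfrac13)\right\},$$
so that $0\le\psi_t(p)\le\tau_t$. We show by induction on $t$ that
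\begin{equation}\label{eq:ind}
 c_r(n,t)\le(t+6)\,n^{3t}\,2^{n\psi_t(r/n)}\qquad(n\ge1,\ 0\le r\le n).
\end{equation}
Write $p=r/n$. For $p\le1/3$ we have $b(n,r)\le2^{n(h(p)-p)}$. For all $r$ we have
$b(n,r)\le(3/2)^n$, and $\log\frac32=h(\frac13)-\frac13$. Therefore the case $t=2$
follows from (\ref{eq:allr}).

Let $t\ge3$. The case $r=n$ is trivial, so take $r'$ from Lemma~\ref{le:step} and
put $p':=r'/(n-r)\le p$. Every $s\le p'$ satisfies $1-p\le1-s$, whence
$$(n-r)\,\psi_{t-1}(p')=n(1-p)\,\psi_{t-1}(p')\le n\,\psi_t(p).$$
The lemma and the induction hypothesis now give (\ref{eq:ind}). Summing over $r$
proves Theorem~\ref{th:t}. \qed

\section{A random construction, the proof of Theorem~\ref{th:lower}}\label{ss:lower}

We use the deletion method with random sets of one fixed size, as was done for
$2$-cover-free families in~\cite{EFF}. Since $c(n,2)$ is nondecreasing in $n$, we
may assume that $9$ divides $n$. Let $r=2n/9$, and let $Q$ be the number of
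ordered quadruples $(A,B,C,D)$ of $r$-subsets of $[n]$, not necessarily distinct,
with $C\sd D\subseteq A\cup B$.

Give a quadruple of arbitrary sets the weight $x^{|A|+|B|}y^{|C|+|D|}$. At each
point the condition $C\sd D\subseteq A\cup B$ excludes exactly two of the sixteen
membership patterns, each of weight $y$. Thus for all $x,y>0$,
$$Q\,(xy)^{2r}\le\bigl((1+x)^2(1+y)^2-2y\bigr)^n .$$
Choose $x=9/49$ and $y=4/9$. Then $xy=(2/7)^2$ and
$(1+x)^2(1+y)^2-2y=395644/194481$. The term with index $r$ is the largest in the
binomial expansion of $(1+\frac27)^n$, so $\binom nr(2/7)^r\ge(9/7)^n/(n+1)$.
It follows that
$$\pi:=\frac Q{\binom nr^4}\le(n+1)^4\beta^{-n},\qquad\text{where}\quad
 \beta:=\left(\frac97\right)^4\frac{194481}{395644}=\frac{531441}{395644}.$$

Take $M:=\lfloor(2\pi)^{-1/3}\rfloor$ independent uniform $r$-sets
$F_1,\dots,F_M$. Call an ordered quadruple $(a,b,c,d)$ of distinct indices
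{\em bad} if $F_c\sd F_d\subseteq F_a\cup F_b$. The expected number of bad
quadruples is at most $M^4\pi\le M/2$. Fix an outcome with at most $M/2$ of them
and delete one index from each. At least $M/2$ indices remain, and $M/2\ge4$ for
large $n$. The remaining sets are distinct, since two equal sets would form a bad
quadruple with any two others. So they form a $2$-cancellative family, and
$c(n,2)\ge M/2=\Omega(n^{-4/3}\beta^{n/3})$. \qed

\section{Conclusion, problems}

We have shown that
$$0.1419<t(4)<0.2925 .$$
The result one would like to have is the exact value, as in the case $t=1$, and we
were not able to determine it. The first question is whether the square root bound
is the truth.

\begin{problem}\quad Is $t(4)<\frac12\log\frac32$\,?
\end{problem}

Lemma~\ref{le:shadow} is sharp up to a factor of $2$, and (\ref{eq:new1}) has the
right order of magnitude for every fixed $k$. So an improvement has to come from
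the packing step, and it has to use that $k$ is large. In the other direction,
Tolhuizen's construction takes its sets from a coset of a binary linear code. The
obstacle to copying it is that four distinct members of a $2$-cancellative family
never satisfy $A\sd B=C\sd D$, so the family has to be a Sidon set in
${\mathbf F}_2^n$.

For fixed odd uniformity our bound gives only $c_{2k+1}(n,2)=O(n^{k+1})$, which
was known. F\"uredi~\cite[Conjecture 12.1]{Fur} conjectured that
$n^{k+1-o(1)}<c_{2k+1}(n,2)=o(n^{k+1})$. Shangguan and Tamo~\cite{ST} proved the
lower bound. As far as we know, the upper bound is still open.

\end{document}
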